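\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Index}{index}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Touch}{Touch}

\title[Morse index of min-max free boundary minimal hypersurfaces]{Morse index bounds for min-max free boundary minimal hypersurfaces -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guang, Li, Wang and Zhou proved that, in a compact Riemannian manifold with boundary of dimension $3\le n+1\le 7$, the width of a $k$-parameter homotopy class of relative cycles is attained by a free boundary minimal hypersurface of Morse index at most $k$. We give a short proof, for every metric and for both integer and mod $2$ coefficients. An explicit deformation, estimated by Taylor's formula, produces a min-max sequence all of whose critical varifolds are stationary with index at most $k$. The proof needs no bumpy metrics, no compactness theorem for bounded index, and no hierarchical deformations.
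\end{abstract}

\maketitle

\section{Introduction}

In finite dimensions, min-max over $k$-parameter families detects a critical point of index at most $k$. For the area functional this suggests the following question.

\begin{question}\label{Q}
Is the width of a $k$-parameter homotopy class of cycles attained by a minimal hypersurface of Morse index at most $k$?
\end{question}

The existence and regularity of min-max hypersurfaces are due to Almgren \cite{Alm62,Alm65}, Pitts \cite{Pi} and Schoen--Simon \cite{SS} in closed manifolds, and to M.~Li and Zhou \cite{LZ} in manifolds with boundary. These works give no bound on the index. Marques and Neves \cite{MN16} answered Question \ref{Q} in the closed case. Guang, Li, Wang and Zhou \cite{GLWZ} answered it in the free boundary case, and their theorem is the subject of this paper.

\begin{theorem}[General index upper bound, simplified version]
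Let $M^{n+1}$ be a compact Riemannian manifold with boundary, $3\le n+1\le 7$. The width of any $k$-parameter homotopy class of relative $n$-cycles is the area, counted with multiplicity, of a free boundary minimal hypersurface whose support has index at most $k$.
\end{theorem}

The full statement is Theorem \ref{T:main}.

\subsection*{Earlier proofs}

The proof in \cite{GLWZ} follows the plan of \cite{MN16}. One first perturbs the metric to a bumpy one \cite{ACS} and shows that there are then only countably many free boundary minimal hypersurfaces. Those of large index are avoided one after another by means of gradient flows. The compactness theorem of \cite{GWZ} is needed for the countability, and again to return to the given metric.

Y.~Li \cite{Li}, building on an idea of Song \cite{Song}, removed the bumpy metrics in the closed case and remarked that his method should adapt to free boundaries. His \emph{hierarchical deformations} are built by induction over the skeleta of the parameter space, with gradient flows that must be restarted in nested neighborhoods of the unstable varifolds. Gaudet and Talipov \cite{GT} recently extended this method to all codimensions.

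\subsection*{Main ideas of the proof}

Let $L$ be the width, let $\Phi$ be a family of cycles on a $k$-dimensional complex $X$, and let $W$ be a stationary varifold with $k+1$ unstable directions. These directions generate diffeomorphisms $F_v$, $v\in\mb R^{k+1}$, and the function $v\mapsto\mf M((F_v)_\#\Phi(x))$ is uniformly concave when $\Phi(x)$ is close to $W$. Its gradient at $v=0$ defines a map $X\to\mb R^{k+1}$. For dimensional reasons this map is $\eps$-close to a map $\gamma$ without zeros. Moving by an amount $t$ in the direction $-\gamma/|\gamma|$ then changes the mass by at most
\[
\eps-ct^2 ,
\]
where $c>0$ depends only on $W$ and $\eps$ is as small as we wish.

We let $t$ be a cutoff function which is positive exactly on a neighborhood of $W$. A cycle that still has mass close to $L$ after the move has hardly moved. Hence the move deletes the whole neighborhood from the critical set \emph{and creates no new critical varifolds}. There is thus nothing to protect from later moves, and countably many moves can simply be composed. Countably many neighborhoods cover all varifolds of mass $L$ that are unstable in $k+1$ directions or are not stationary. This proves the Deformation Theorem (Theorem \ref{T:deform}), which also replaces the usual tightening.

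The families $F_v$, the uniform concavity and the use of a dimension count come from \cite{MN16}. In critical point theory such dimension counts go back at least to Lazer--Solimini \cite{LS}, and Fang--Ghoussoub \cite{FG} obtained second order information on min-max sequences without nondegeneracy assumptions. A quadratic decrease of mass along gradient lines is used in \cite{Li,GT}. What we add is the explicit move above and the observation that such moves can be composed freely.

To find a smooth element of the critical set we run Pitts' combinatorial argument, which is short for maps that are continuous in the mass norm. For mod $2$ coefficients, \cite{GLWZ} reruns the regularity proof of \cite{LZ} with a new theorem on mod $2$ minimizers. We pass instead to a finite cover, where the theorem of \cite{LZ} applies as it stands. Orienting a mod $2$ hypersurface locally is a classical device; see \cite{Mor}.

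Besides basic geometric measure theory, we quote the standard discretization and interpolation results (Theorem \ref{T:tools}) and the regularity theorem of Li--Zhou (Theorem \ref{T:reg}). They are also inputs of \cite{GLWZ}, and they give no bound on the index. No result proved in \cite{GLWZ} is used.

Section \ref{S:def} fixes the notation and states the main theorem. Section \ref{S:minmax} proves the Min-max Theorem for continuous families. Section \ref{S:deform}, which can be read independently of Section \ref{S:minmax}, proves the Deformation Theorem. Section \ref{S:index} combines the two.

\section{Definitions and main results}\label{S:def}

Throughout, $(M^{n+1},g)$ is a smooth compact connected Riemannian manifold with nonempty boundary, $3\le n+1\le7$, the group $G$ is $\mb Z$ or $\mb Z_2$, and $X$ is a finite simplicial complex of dimension $k$. Open subsets of $M$ are relatively open. The setting is that of \cite{LZ,GLWZ}.

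Let $\mc V_n(M)$ be the weak closure of the rectifiable $n$-varifolds in $M$, with Pitts' metric $\mf F$. Each set $\{V:\|V\|(M)\le\Lambda\}$ is compact, and on it $\mf F$ induces the weak topology. Let $\mathfrak X$ be the space of smooth vector fields on $M$ tangent to $\partial M$. A varifold $V$ is \emph{stationary with free boundary}, or just \emph{stationary}, if $\delta V(Y)=0$ for all $Y\in\mathfrak X$.

Let $\mc Z=\mc Z_n(M,\partial M;G)$ be the group of rectifiable $n$-chains $T$ in $M$, with coefficients in $G$ and $\spt\partial T\subset\partial M$, modulo those supported in $\partial M$. It carries the quotient flat norm $\mc F$ and the quotient mass $\mf M$, and $\mc F\le\mf M$. Each class $\tau$ has a unique representative with no mass on $\partial M$. This representative has mass $\mf M(\tau)$, and it defines the support $\spt\tau$ and the varifold $|\tau|$. We set
\[
\mf F(\tau,\sigma)=\mc F(\tau-\sigma)+\mf F(|\tau|,|\sigma|).
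\]
Convergence in mass implies $\mf F$-convergence. Moreover, by the lower semicontinuity of mass and \cite[Lemma 3.13]{LZ},
\begin{equation}\label{E:F}
\mc F(\tau_j-\tau)\to0\ \text{ and }\ \limsup_j\mf M(\tau_j)\le\mf M(\tau)\quad\Longrightarrow\quad\mf F(\tau_j,\tau)\to0.
\end{equation}
Every class contains an integral chain: slice a representative at a small distance from $\partial M$, and subtract the projection to $\partial M$ of the part within that distance. Also, rectifiable chains in $\partial M$ are mass limits of integral ones. So working with integral chains only, as in \cite{LMN}, gives the same space with the same norms; see \cite[Lemma 3.8]{LZ} and \cite[\S\S2.3--2.4]{LMN}.

Fix an $\mf F$-continuous map $X\to\mc Z$, and let $\Pi$ be the set of $\mf F$-continuous maps homotopic to it in the flat topology. The \emph{width} of $\Pi$ is
\[
L=\mf L(\Pi)=\inf_{\Phi\in\Pi}\ \sup_{x\in X}\mf M(\Phi(x)).
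\]
A sequence $\{\Phi_i\}\subset\Pi$ is a \emph{min-max sequence} if $\sup_x\mf M(\Phi_i(x))\to L$. Its \emph{critical set} $\mf C(\{\Phi_i\})$ is the compact set of all varifolds of mass $L$ of the form $\lim_j|\Phi_{i_j}(x_j)|$, with $i_j\to\infty$ and $x_j\in X$.

A smooth compact embedded hypersurface $\Sigma\subset M$ is \emph{almost properly embedded} if $\partial\Sigma\subset\partial M$. Its \emph{touching set} is $\Touch(\Sigma)=(\Sigma\cap\partial M)\setminus\partial\Sigma$. It is a \emph{free boundary minimal hypersurface} (FBMH) if its mean curvature vanishes everywhere and it meets $\partial M$ orthogonally along $\partial\Sigma$. For a section $\xi$ of the normal bundle, put
\[
Q_\Sigma(\xi,\xi)=\int_\Sigma\Big(|\nabla^\perp\xi|^2-\mathrm{Ric}_M(\xi,\xi)-|A^\Sigma|^2|\xi|^2\Big)-\int_{\partial\Sigma}h^{\partial M}(\xi,\xi).
\]
Here $h^{\partial M}(\xi,\xi)=\langle\nabla_\xi\nu,\xi\rangle$, and $\nu$ is the outward unit normal of $\partial M$. The \emph{Morse index} $\Index(\Sigma)$ is the largest dimension of a space of smooth normal sections, compactly supported in $\Sigma\setminus\Touch(\Sigma)$, on which $Q_\Sigma$ is negative definite.

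We call a varifold \emph{regular} if it equals $\sum_{i=1}^Nm_i|\Sigma_i|$, where the $m_i$ are positive integers and the $\Sigma_i$ are disjoint, smooth, compact, connected, almost properly embedded FBMHs. The zero varifold is the case $N=0$.

\begin{theorem}[General index upper bounds, {\cite[Theorem 2.1]{GLWZ}}]\label{T:main}
For $(M,g)$, $G$, $X$ and $\Pi$ as above, there is $V\in\mc V_n(M)$ such that
\begin{enumerate}[label=(\roman*)]
\item $\|V\|(M)=\mf L(\Pi)$;
\item $V$ is stationary in $M$ with free boundary;
\item $V=\sum_{i=1}^Nm_i|\Sigma_i|$ is regular, and $\sum_{i=1}^N\Index(\Sigma_i)\le k$.
\end{enumerate}
\end{theorem}

The proof finds $V$ in the critical set of any prescribed min-max sequence.

\section{Min-max theory in continuous setting}\label{S:minmax}

If $X$ has $m$ vertices, realize it in the standard simplex of $\mb R^m$. The map $x\mapsto x/|x|_\infty$ sends it homeomorphically onto a union of faces of $I^m=[0,1]^m$. So in this section we regard $X$ as a cubical subcomplex of $I^m$.

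For a cubical subcomplex $K\subset I^m$, let $K(l)$ be its subdivision into cubes of side $3^{-l}$, with vertex set $K(l)_0$. The \emph{fineness} $\mf f(\phi)$ of a map $\phi:K(l)_0\to\mc Z$ is the maximum of $\mf M(\phi(y)-\phi(y'))$ over adjacent vertices $y,y'$.

\begin{theorem}[Discretization and interpolation]\label{T:tools}
There are $C_0,\delta_0>0$, depending only on $M$ and $m$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $\Phi:K\to\mc Z$ is $\mf F$-continuous, there are $l_j\to\infty$, $\delta_j\to0$ and maps $\phi_j:K(l_j)_0\to\mc Z$ such that $\mf f(\phi_j)\le\delta_j$ and, at every vertex $y$,
\[
\mc F(\phi_j(y)-\Phi(y))\le\delta_j,\qquad\mf M(\phi_j(y))\le\mf M(\Phi(y))+\delta_j.
\]
\item Every $\phi:K(l)_0\to\mc Z$ with $\mf f(\phi)<\delta_0$ extends to a mass-continuous map $H:K\to\mc Z$ such that $\mf M(H(x)-H(x'))\le C_0\mf f(\phi)$ whenever $x,x'$ lie in a common cell of $K(l)$.
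\item Two flat-continuous maps $K\to\mc Z$ at uniform flat distance less than $\delta_0$ are homotopic in the flat topology.
\end{enumerate}
\end{theorem}

For (a) and (b) see \cite[Theorems 4.12 and 4.14]{LZ} when $G=\mb Z$, and \cite[Theorems 2.10 and 2.11]{LMN} and \cite[Theorems 4.11 and 4.13]{Wang} when $G=\mb Z_2$. For (c) see \cite{Alm62} and \cite[Proposition 2.12]{LMN}. The sources differ in what they record: \cite{LZ} takes $K$ to be a cube, and \cite{LMN} keeps only the supremum of the mass estimate in (a). All of them follow the cell-by-cell construction of \cite[\S\S13--14]{MN14}, and the form above is also the one taken as input in \cite[\S4]{GLWZ}.

Part (a) is usually stated for flat-continuous maps with no concentration of mass, with $\mf M(\Phi(y))$ replaced by a supremum over a shrinking cell containing $y$. This gives our version. Indeed, $\mf M\circ\Phi$ is uniformly continuous, and concentration of mass for an $\mf F$-continuous map would produce an atom in the weight measure of some $|\Phi(x)|$.

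\begin{definition}\label{D:am}
Let $U\subset M$ be open. An \emph{$(\eps,\delta)$-deformation} of $\tau\in\mc Z$ in $U$ is a sequence $0=\sigma_0,\sigma_1,\dots,\sigma_q$ in $\mc Z$, supported in $U$, such that
\[
\mf M(\sigma_j-\sigma_{j-1})\le\delta,\qquad\mf M(\tau+\sigma_j)\le\mf M(\tau)+\delta\qquad(1\le j\le q)
\]
and $\mf M(\tau+\sigma_q)<\mf M(\tau)-\eps$.

A varifold $V$ is \emph{$G$-deformable} in $U$ if there is $\eps>0$ such that every $\tau\in\mc Z$ with $\mf F(|\tau|,V)<\eps$ has an $(\eps,\delta)$-deformation in $U$ for every $\delta>0$. It is \emph{$G$-almost minimizing in small annuli} if each $p\in M$ has a neighborhood $B$ such that $V$ is $G$-deformable in no open set $U\Subset B\setminus\{p\}$.
\end{definition}

\begin{theorem}[Regularity, {\cite[Theorems 3.20 and 5.2]{LZ}}]\label{T:reg}
A stationary varifold which is $\mb Z$-almost minimizing in small annuli is regular.
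\end{theorem}

Here \cite[Theorem 3.20]{LZ} passes from the mass norm of Definition \ref{D:am} to the flat norm in slightly smaller annuli, and \cite[Theorem 5.2]{LZ} then gives the regularity. We first deduce the mod $2$ case.

\begin{proposition}\label{P:mod2}
A stationary varifold $V$ which is $\mb Z_2$-almost minimizing in small annuli is regular.
\end{proposition}

\begin{proof}
Let $\pi:\hat M\to M$ be the finite Riemannian covering associated with the kernel of $\pi_1(M)\to H_1(M;\mb Z_2)$. Every double cover of $M$ becomes trivial over $\hat M$. In particular $\hat M$ can be oriented. The full preimage $\pi^*W$ of a varifold $W$ depends continuously on $W$, and $\pi^*V$ is stationary by a partition of unity.

Let $\tau$ be a mod $2$ relative cycle. In a small interior ball, $\tau$ bounds exactly two sets of finite perimeter, which are complementary by the constancy theorem. These local choices form a double cover of the interior of $M$. Hence, in the interior of $\hat M$, the preimage of $\tau$ is the reduced boundary of a set $\Omega$. The restriction of $\partial\llbracket\Omega\rrbracket$ to the interior defines an \emph{integer} relative cycle $\hat\tau$. It reduces mod $2$ to the preimage of $\tau$, and $|\hat\tau|=\pi^*|\tau|$.

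Suppose that $\pi$ maps an open set $\hat U$ injectively onto $U$, and that $\{\hat\sigma_j\}$ is an $(\eps,\delta)$-deformation of $\hat\tau$ in $\hat U$. Let $\sigma_j$ be $\pi_\#\hat\sigma_j$ reduced mod $2$. Reduction does not increase mass, and it preserves the mass measure of $\hat\tau$. Comparing masses in $U$ and $\hat U$, we get
\[
\mf M(\sigma_j-\sigma_{j-1})\le\delta,\qquad
\mf M(\tau+\sigma_j)-\mf M(\tau)\le\mf M(\hat\tau+\hat\sigma_j)-\mf M(\hat\tau).
\]
So $\{\sigma_j\}$ is an $(\eps,\delta)$-deformation of $\tau$ in $U$. Since $|\hat\tau|$ is close to $\pi^*V$ when $|\tau|$ is close to $V$, it follows that $V$ is $\mb Z_2$-deformable in $U$ whenever $\pi^*V$ is $\mb Z$-deformable in $\hat U$.

Thus $\pi^*V$ is $\mb Z$-almost minimizing in small annuli, and it is regular by Theorem \ref{T:reg}. As $\pi$ is a local isometry, $V$ is regular too.
\end{proof}

\begin{theorem}[Min-max Theorem]\label{T:minmax}
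Let $\{\Phi_i\}\subset\Pi$ be a min-max sequence such that every element of $\mf C=\mf C(\{\Phi_i\})$ is stationary. Then some element of $\mf C$ is regular.
\end{theorem}

\begin{proof}
By Theorem \ref{T:reg} and Proposition \ref{P:mod2}, it is enough to find an element of $\mf C$ which is $G$-almost minimizing in small annuli. Suppose there is none. Following Pitts \cite[4.9--4.10]{Pi}, we construct a map in $\Pi$ whose masses are all less than $L$.

\medskip
\textbf{Step one: Continuity in mass.}
Given $\Phi\in\Pi$, let $H_j$ be the extensions, from Theorem \ref{T:tools}(b), of the maps $\phi_j$ in Theorem \ref{T:tools}(a). If $x_j\to x$, comparison with a nearby vertex shows that $H_j(x_j)\to\Phi(x)$ in the flat norm and that $\limsup\mf M(H_j(x_j))\le\mf M(\Phi(x))$. By \eqref{E:F} and the compactness of $X$, we have $H_j\to\Phi$ uniformly in $\mf F$. By Theorem \ref{T:tools}(c), $H_j\in\Pi$ for large $j$. We may therefore assume, without changing $\mf C$, that each $\Phi_i$ is mass-continuous.

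\medskip
\textbf{Step two: Choice of annuli.}
Deformability passes to larger open sets. So each $V\in\mf C$ is deformable in every member of a list of $3^m$ concentric annuli
\begin{equation}\label{E:list}
\{s_a<\dist(\cdot,p)<r_a\},\quad1\le a\le3^m,\qquad\text{with }\ 3r_{a+1}<s_a.
\end{equation}
Let $\eps_V>0$ work in Definition \ref{D:am} for the whole list. Finitely many of the open $\mf F$-balls with center $V$ and radius $\eps_V$ cover $\mf C$; call their union $\mc N$. There is $\eps>0$, smaller than their radii, such that
\[
i\ge1/\eps\ \text{ and }\ \mf M(\Phi_i(x))\ge L-\eps\quad\Longrightarrow\quad|\Phi_i(x)|\in\mc N,
\]
since otherwise counterexamples would subconverge to a point of $\mf C\setminus\mc N$. Fix $\Phi=\Phi_i$ with $i\ge1/\eps$ and $\sup_x\mf M(\Phi(x))<L+\eps/2$.

Let $\delta>0$ be small. Choose $h=3^{-l}$ so that $\mf M(\Phi(x)-\Phi(x'))\le\delta$ whenever $|x-x'|_\infty\le h$. Let $S$ be the set of $y\in X(l)_0$ with $\mf M(\Phi(y))\ge L-\eps$. Each $y\in S$ comes with a list \eqref{E:list}, and $\Phi(y)$ has an $(\eps,\delta)$-deformation in each annulus of this list. Call distinct $y,y'\in S$ \emph{neighbors} if $|y-y'|_\infty\le h$. A vertex has at most $3^m-1$ neighbors.

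We select an annulus $A_y$ from each list so that neighbors receive disjoint annuli. Among all annuli remaining in the lists of untreated vertices, take one with the least outer radius $r$ and assign it to its vertex. Delete the annuli that meet it from the lists of the untreated neighbors, and repeat. The chosen annulus has diameter at most $2r$, while two remaining annuli $a<b$ of one list are at distance at least $s_a-r_b>2r_b\ge2r$. So a list loses at most one annulus for each neighbor, and no list is exhausted.

\medskip
\textbf{Step three: Adding the deformations.}
For $y\in S$, let $\sigma^y_0,\dots,\sigma^y_q$ be an $(\eps,\delta)$-deformation of $\Phi(y)$ in $A_y$. By repeating last terms we take $q$ independent of $y$. Let $t_y:X\to[0,1]$ be continuous, equal to $1$ where $|x-y|_\infty\le h/2$ and to $0$ where $|x-y|_\infty\ge h$. Define
\[
\psi(x,s)=\Phi(x)+\sum_{y\in S}\sigma^y_{\lfloor qs\,t_y(x)\rfloor},\qquad(x,s)\in X\times[0,1].
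\]
At a given $x$, at most $2^m$ vertices have $t_y(x)>0$. They are mutual neighbors, so their annuli are disjoint. Hence
\[
\mf M(\psi(x,1))-\mf M(\Phi(x))=\sum_{y:\,t_y(x)>0}\Big[\mf M\big(\Phi(x)+\sigma^y_{\lfloor qt_y(x)\rfloor}\big)-\mf M(\Phi(x))\Big].
\]
Replacing $\Phi(x)$ by $\Phi(y)$ changes a bracket by at most $2\delta$. So each bracket is at most $3\delta$, and it is at most $2\delta-\eps$ if $t_y(x)=1$. Take $y\in X(l)_0$ with $|x-y|_\infty\le h/2$. Either $y\in S$ and $t_y(x)=1$, or else $\mf M(\Phi(x))<L-\eps+\delta$. In both cases
\begin{equation}\label{E:drop}
\mf M(\psi(x,1))\le L-\eps/2+2^{m+2}\delta.
\end{equation}

Restrict $\psi$ to the vertices of a subdivision of $X\times[0,1]$ with mesh at most $h$, so fine that each $qs\,t_y(x)$ changes by at most $1$ along an edge. The restriction has fineness at most $(2^{m+1}+1)\delta$. Let $H$ be its extension from Theorem \ref{T:tools}(b). Since $\psi(\cdot,0)=\Phi$ and \eqref{E:drop} holds, there is $C=C(M,m)$ such that
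\[
\mf M(H(x,0)-\Phi(x))\le C\delta,\qquad\mf M(H(x,1))\le L-\eps/2+C\delta
\]
for all $x\in X$. For small $\delta$, Theorem \ref{T:tools}(c) gives $H(\cdot,0)\in\Pi$, and hence $H(\cdot,1)\in\Pi$. The second inequality then contradicts the definition of $L$.
\end{proof}

\section{Deformation Theorem}\label{S:deform}

\subsection{Unstable varifolds}

Let $v\mapsto Y_v$ be a linear map $\mb R^d\to\mathfrak X$, and let $F_v$ be the time-one flow of $Y_v$. We call $\{F_v\}$ a \emph{linear family}. As in \cite{MN16}, put
\[
A^V(v)=\|(F_v)_\#V\|(M)=\int J_PF_v(p)\,dV(p,P),
\]
where $J_P$ denotes the Jacobian along the $n$-plane $P$. The integrand is smooth and the Grassmann bundle of $M$ is compact. So $A^V(v)$ and its derivatives in $v$ are jointly continuous in $(V,v)$.

Each $F_v$ preserves $\partial M$, so it acts on $\mc Z$, and $|(F_v)_\#\tau|=(F_v)_\#|\tau|$. The map $(v,\tau)\mapsto(F_v)_\#\tau$ is $\mf F$-continuous. For the flat part of $\mf F$, this follows from the homotopy formula applied to an integral representative, whose boundary stays in $\partial M$.

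For $Y\in\mathfrak X$, let $\delta^2V(Y)$ be the second derivative at time zero of the mass of $V$ along the flow of $Y$. Since $F_{tv}$ is the time-$t$ flow of $Y_v$,
\[
\nabla A^V(0)\cdot v=\delta V(Y_v),\qquad D^2A^V(0)(v,v)=\delta^2V(Y_v).
\]
In particular $\delta^2V$ is a quadratic form on $\mathfrak X$.

\begin{definition}
The \emph{ambient index} $\ind(V)$ is the supremum of the dimensions of the subspaces of $\mathfrak X$ on which $\delta^2V$ is negative definite. A varifold $W$ is \emph{removable} if it is not stationary or if $\ind(W)\ge k+1$.
\end{definition}

\begin{lemma}\label{L:move}
Let $W$ be removable. There are an open neighborhood $\mc O$ of $W$ in $\mc V_n(M)$, a constant $c>0$ and a linear family $\{F_v\}_{v\in\mb R^d}$ with the following property. For every $\mf F$-continuous $\Phi:X\to\mc Z$ and every $\eps>0$, there is a continuous map $w:X\to S^{d-1}$ such that
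\begin{equation}\label{E:move}
\mf M\big((F_{tw(x)})_\#\Phi(x)\big)\le\mf M(\Phi(x))+\eps-ct^2
\end{equation}
whenever $|\Phi(x)|\in\mc O$ and $0\le t\le1$.
\end{lemma}

\begin{proof}
Suppose first that $W$ is not stationary. Take $d=1$ and $Y_v=vY$, where $\delta W(Y)<0$. After multiplying $Y$ by a small positive constant, joint continuity gives $\mc O$ and $c$ such that $(A^V)'\le-c$ on $[0,1]$ for all $V\in\mc O$. Then $w\equiv1$ works, because $t\ge t^2$.

Otherwise take $d=k+1$, and choose the fields $Y_v$ so that $D^2A^W(0)$ is negative definite. After scaling them down, joint continuity gives $\mc O$ and $c$ such that
\[
D^2A^V(v)\le-2c\,\mathrm{Id}\qquad\text{for }V\in\mc O,\ |v|\le1.
\]
The map $\gamma_0(x)=\nabla A^{|\Phi(x)|}(0)$ is continuous from $X$ to $\mb R^{k+1}$. There is a continuous \emph{nowhere vanishing} map $\gamma:X\to\mb R^{k+1}$ with $|\gamma-\gamma_0|\le\eps$. Indeed, a piecewise linear approximation of $\gamma_0$ has its image in finitely many affine $k$-planes, and we subtract from it a small vector outside these planes. Put $w=-\gamma/|\gamma|$. Then
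\[
\gamma_0\cdot w=-|\gamma|+(\gamma_0-\gamma)\cdot w\le\eps.
\]
If $V=|\Phi(x)|\in\mc O$ and $0\le t\le1$, Taylor's formula gives
\[
A^V(tw(x))\le A^V(0)+t\,\gamma_0(x)\cdot w(x)-ct^2\le A^V(0)+\eps-ct^2.\qedhere
\]
\end{proof}

\subsection{Deformation theorem}

\begin{theorem}[Deformation Theorem]\label{T:deform}
For every min-max sequence $\{\Phi_i\}\subset\Pi$ there is a min-max sequence $\{\Psi_i\}\subset\Pi$ such that $\mf C(\{\Psi_i\})\subset\mf C(\{\Phi_i\})$ and every $V\in\mf C(\{\Psi_i\})$ is stationary with $\ind(V)\le k$.
\end{theorem}

\begin{proof}
The removable varifolds of mass $L$ form a subset of a compact metric space. So they are covered by a sequence $\mc O_1,\mc O_2,\dots$ of neighborhoods from Lemma \ref{L:move}, with repetitions if necessary. (If there are none, take $\Psi_i=\Phi_i$.) Let $c_j$ and $\{F^j_v\}$ be the constant and the family that belong to $\mc O_j$. By compactness,
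\[
\rho_j(r):=\sup\big\{\mf F\big((F^j_v)_\#V,V\big):\ |v|\le r,\ \|V\|(M)\le L+1\big\}
\]
tends to $0$ as $r\to0$. Choose $r_j\in(0,1]$ with $\rho_j(r_j)\le2^{-j}$. Then choose a continuous function $\eta_j:\mc V_n(M)\to[0,r_j]$ with $\{\eta_j>0\}=\mc O_j$.

We apply the first $i$ moves to $\Phi_i$, each with error $i^{-2}$. Put $\Phi_{i,0}=\Phi_i$. For $1\le j\le i$, let $w_{i,j}$ be given by Lemma \ref{L:move} for $\mc O_j$, the map $\Phi_{i,j-1}$ and $\eps=i^{-2}$, and set
\[
t_{i,j}(x)=\eta_j\big(|\Phi_{i,j-1}(x)|\big),\qquad
\Phi_{i,j}(x)=\big(F^j_{t_{i,j}(x)w_{i,j}(x)}\big)_\#\Phi_{i,j-1}(x).
\]
Multiplying $t_{i,j}$ by $s\in[0,1]$ gives a homotopy, so $\Phi_{i,j}\in\Pi$. For every $x\in X$,
\[
\mf M(\Phi_{i,j}(x))\le\mf M(\Phi_{i,j-1}(x))+i^{-2}-c_j\,t_{i,j}(x)^2.
\]
This is \eqref{E:move} if $|\Phi_{i,j-1}(x)|\in\mc O_j$, and otherwise $t_{i,j}(x)=0$. Put $\Psi_i=\Phi_{i,i}$. Summing over $j$, we obtain
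\begin{equation}\label{E:sum}
\mf M(\Psi_i(x))+\sum_{j=1}^ic_j\,t_{i,j}(x)^2\le\mf M(\Phi_i(x))+\frac1i.
\end{equation}
Thus $\{\Psi_i\}$ is a min-max sequence. The partial sums show that, for large $i$, all the cycles $\Phi_{i,j}(x)$ have mass at most $L+1$.

Now let $V\in\mf C(\{\Psi_i\})$, say $|\Psi_i(x_i)|\to V$ along a subsequence. Write $V_{i,j}=|\Phi_{i,j}(x_i)|$. Since $\mf M(\Psi_i(x_i))\to L$, inequality \eqref{E:sum} forces
\[
t_{i,j}(x_i)\to0\quad\text{as }i\to\infty,\ \text{ for each fixed }j.
\]
As $\rho_j(t_{i,j}(x_i))\le2^{-j}$, dominated convergence gives
\[
\sum_{j=1}^i\mf F(V_{i,j},V_{i,j-1})\le\sum_{j=1}^i\rho_j\big(t_{i,j}(x_i)\big)\longrightarrow0.
\]
Since $V_{i,i}\to V$, it follows that $V_{i,j}\to V$ for each fixed $j\ge0$. The case $j=0$ says that $V\in\mf C(\{\Phi_i\})$. For $j\ge1$ we get
\[
\eta_j(V)=\lim_i\eta_j(V_{i,j-1})=\lim_it_{i,j}(x_i)=0.
\]
So $V$ has mass $L$ and lies in no $\mc O_j$. Hence it is not removable.
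\end{proof}

\begin{remark}
This section uses no regularity theory. It applies without change to cycles of any dimension and codimension, and to closed manifolds.
\end{remark}

\section{Index estimates}\label{S:index}

It remains to compare the ambient index with the index defined in Section \ref{S:def}.

\begin{lemma}\label{L:index}
If $V=\sum_im_i|\Sigma_i|$ is regular, then $\sum_i\Index(\Sigma_i)\le\ind(V)$.
\end{lemma}

\begin{proof}
Let $\Sigma=\bigcup_i\Sigma_i$, and let $\xi$ be a smooth normal section with compact support in $\Sigma\setminus\Touch(\Sigma)$. We claim that $\xi$ extends to some $Y\in\mathfrak X$. By a partition of unity, it suffices to extend it near each point $p\in M$.

If $p\notin\spt\xi$, use the zero field. If $p$ is an interior point of $M$, any extension will do. In the remaining case $p\in\partial\Sigma$, and we choose coordinates in which
\[
M=\{x_1\ge0\},\qquad\Sigma=\{x_1\ge0,\ x_{n+1}=0\}.
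\]
By the free boundary condition, $\xi$ is tangent to $\partial M$ along $\partial\Sigma$. So the extension whose components do not depend on $x_{n+1}$ is tangent to $\partial M$. This proves the claim.

The second variation formula for the flow of $Y$ gives
\[
\delta^2|\Sigma_i|(Y)=\int_{\Sigma_i}\Big(|\nabla^\perp\xi|^2-\mathrm{Ric}_M(\xi,\xi)-|A^{\Sigma_i}|^2|\xi|^2+\operatorname{div}_{\Sigma_i}\nabla_YY\Big).
\]
Since $\Sigma_i$ is minimal with outward conormal $\nu$, and $Y$ is tangent to $\partial M$, the last term integrates to
\[
\int_{\partial\Sigma_i}\langle\nabla_YY,\nu\rangle=-\int_{\partial\Sigma_i}h^{\partial M}(\xi,\xi).
\]
Therefore $\delta^2V(Y)=\sum_im_iQ_{\Sigma_i}(\xi,\xi)$. Take the direct sum of spaces of sections realizing the indices of the $\Sigma_i$, and extend a basis of it. The extensions span a subspace of $\mathfrak X$ of dimension $\sum_i\Index(\Sigma_i)$ on which $\delta^2V$ is negative definite.
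\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take any min-max sequence $\{\Phi_i\}\subset\Pi$, and let $\{\Psi_i\}$ be given by Theorem \ref{T:deform}. Every element of $\mf C(\{\Psi_i\})\subset\mf C(\{\Phi_i\})$ has mass $\mf L(\Pi)$, is stationary with free boundary, and has ambient index at most $k$. By Theorem \ref{T:minmax} one of them, say $V=\sum_im_i|\Sigma_i|$, is regular. By Lemma \ref{L:index},
\[
\sum_{i=1}^N\Index(\Sigma_i)\le\ind(V)\le k.\qedhere
\]
\end{proof}

\end{document}
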